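\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\rel}{\omega_2\to^*(\omega_1\text{-cl})^2_{\omega\text{-bdd}}}

\title{A Short Proof of a Topological Rainbow Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
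\keywords{Rainbow Ramsey theory, subcomplete forcing, weakly compact cardinal}

\begin{document}

\begin{abstract}
Jakob and Zhang proved from a supercompact cardinal that, consistently, every countable-to-one coloring of $[\omega_2]^2$ is injective on the pairs from some closed set of order type $\omega_1$. We give a short proof, in which one lemma about clubs in subcomplete extensions replaces their ideal games and their theory of semiproperness for towers of models. The argument also lowers the hypothesis to a regular cardinal with stationarily many weakly compact cardinals below it.
\end{abstract}

\maketitle

\section{Introduction}

Rainbow Ramsey theory starts from a coloring that uses each color only a few times and looks for a large set on which no color repeats. Here the set is required to be a topological copy of $\omega_1$.

\begin{definition}
A coloring $c\colon[\omega_2]^2\to\omega_2$ is \emph{$\omega$-bounded} if every color is taken by at most countably many pairs. A set $A$ is \emph{$c$-rainbow} if $c\uhr[A]^2$ is injective. The relation $\rel$ says that every $\omega$-bounded $c$ has a rainbow set of order type $\omega_1$ that is closed in its supremum.
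\end{definition}

Answering a question of Galvin, Todorcevic \cite{Tod83} proved it consistent that every finite-to-one coloring of $[\omega_1]^2$ has an uncountable rainbow set. Abraham, Cummings and Smyth \cite{ACS} showed that Martin's Maximum gives closed rainbow sets of order type $\omega_1$ for finite-to-one colorings of $[\omega_2]^2$. For $\omega$-bounded colorings, Garti and Zhang \cite{GZ} used a huge cardinal to get rainbow sets of order type $\omega_1$ that are stationary in their suprema, and they asked for closed ones. Jakob and Zhang settled the question.

\begin{theorem}[Jakob--Zhang, \cite{JZ}]\label{thm:main}
If there is a supercompact cardinal, then $\rel$ holds in a forcing extension.
\end{theorem}

Their proof adds a stationary rainbow set by a countably closed poset with side conditions, shoots a closed set through it, and iterates. The first poset preserves $\omega_2$ under a game-theoretic hypothesis, and most of the work goes into securing that hypothesis after an iteration that is not proper. For this they use $(\alpha,\delta)$-semiproperness and its iteration theorem, stationary sets of towers, a tower version of the principle $(\dagger)$, and an analysis of the club shooting poset along towers. Jensen's subcompleteness is used as well, to keep $\CH$.

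We keep their two posets and remove the rest of this machinery. The new observation is that subcompleteness alone does the job: if a subcomplete forcing adds a club $\dot C\subseteq\omega_1$, then there is a ground model club each of whose countable subsets can be forced into $\dot C$ (Lemma \ref{lem:club}). This yields a principle $(*)$ about sequences of clubs, from which preservation of $\omega_2$ follows by a direct amalgamation. Beyond standard forcing and large cardinal theory, we rely only on Jensen's basic results on subcomplete forcing, which \cite{JZ} also uses.

The same argument gives closed rainbow sets from the hypothesis that \cite{JZ} uses for stationary ones.

\begin{theorem}\label{thm:main2}
The relation $\rel$ is consistent relative to a regular cardinal below which the weakly compact cardinals are stationary.
\end{theorem}

The sections are arranged as follows.
\begin{enumerate}
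\item Section \ref{sec:rainbow} introduces $(*)$ and uses it to add stationary rainbow sets.
\item Section \ref{sec:subcomplete} proves the lemma on subcomplete forcing.
\item Section \ref{sec:main} proves Theorem \ref{thm:main} and then, separately, Theorem \ref{thm:main2}.
\item Section \ref{sec:questions} records two questions.
\end{enumerate}

We write $P_{\omega_1}(Z)$ for the set of countable subsets of $Z$, and $E^{\omega_2}_\omega$ for the set of ordinals below $\omega_2$ of cofinality $\omega$. Given $c$, call a set \emph{free} if $c(\alpha,\gamma)\neq c(\beta,\gamma)$ for all $\alpha<\beta<\gamma$ in it. The following reduction comes from \cite{ACS}.

\begin{lemma}\label{lem:normal}
If $c$ is $\omega$-bounded, then there is a club $\Lambda\subseteq\omega_2$ such that pairs from $\Lambda$ with different maxima have different colors. In particular, free subsets of $\Lambda$ are $c$-rainbow.
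\end{lemma}

\begin{proof}
Let $\Lambda$ consist of the $\delta$ such that $u\in[\delta]^2$ and $c(v)=c(u)$ imply $v\subseteq\delta$. This is a club because color classes are countable. If $\max u<\max v=\delta\in\Lambda$, then $u\subseteq\delta$ and $v\not\subseteq\delta$, so $c(u)\ne c(v)$.
\end{proof}

\section{Adding Stationary Rainbow Sets}\label{sec:rainbow}

The next definition is modeled on Todorcevic's notion of a trivial $C$-sequence \cite{Tod07}.

\begin{definition}
A \emph{club sequence} is a sequence $\vec C=(C_\eta)_{\omega_1\le\eta<\omega_2}$ in which $C_\eta$ is a club in $P_{\omega_1}(\eta)$. A set $D$, possibly in a generic extension, \emph{trivializes} $\vec C$ if $D$ is a $\subseteq$-cofinal subset of $P_{\omega_1}(\omega_2^V)$ and every countable subset of $D$ is a subset of some $C_\eta$. We consider the principle
\begin{itemize}
\item[$(*)$] for every club sequence $\vec C$, the poset $\Coll(\omega_1,\omega_2)$ forces that some set trivializes $\vec C$.
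\end{itemize}
\end{definition}

Throughout this section assume $\CH$ and $(*)$, and let $\Theta=(2^{\omega_2})^+$. A \emph{model} is an $M\prec H(\Theta)$ of size $\omega_1$ that is closed under countable sequences. For models $M$ and $N$ we have $\omega_1\subseteq M\cap\omega_2\in\omega_2$, and $M\in N$ implies $M\subseteq N$. A \emph{chain} is a countable set of models that is linearly ordered, hence well ordered, by $\in$.

\begin{lemma}\label{lem:chain}
Let $\cM$ be a chain whose least model contains the club sequence $\vec C$, and let $a\subseteq\omega_2$ be countable. Then there are an $\eta$ with $a\subseteq\eta$ and a $\subseteq$-increasing sequence $(z_M)_{M\in\cM}$ of members of $C_\eta$ such that $a\cap M\subseteq z_M\subseteq M$ for all $M\in\cM$.
\end{lemma}

\begin{proof}
The least model contains a $\Coll(\omega_1,\omega_2)$-name $\dot D$ for a set trivializing $\vec C$. By recursion on $M\in\cM$ we choose a condition $s_M\in M$ and a countable set $z_M\in M$ with $s_M\Vdash z_M\in\dot D$. At step $M$, the earlier choices are countably many elements of $M$. So $M$ contains
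\[
s=\bigcup_{N\in\cM\cap M}s_N\qquad\text{and}\qquad z=(a\cap M)\cup\bigcup_{N\in\cM\cap M}z_N.
\]
As $\dot D$ is forced to be cofinal, elementarity lets us choose $s_M\le s$ and $z_M\supseteq z$ in $M$.

Finally, extend $\bigcup_{M\in\cM}s_M$ to a condition forcing $z^*\in\dot D$ for some $z^*\supseteq a$. It forces the countable set $\{z_M:M\in\cM\}\cup\{z^*\}$ into $\dot D$. Hence this set is a subset of some $C_\eta$, and $a\subseteq z^*\subseteq\eta$.
\end{proof}

Fix an $\omega$-bounded coloring $c$. Up to inessential changes, the following is the poset of \cite{JZ}, which adapts one from \cite{ACS}.

\begin{definition}
A condition in $\dP_c$ is a pair $p=(\cM_p,l_p)$ such that:
\begin{enumerate}
\item $\cM_p$ is a chain;
\item $l_p$ is a countable partial function from $\omega_2$ to $\omega_1$ whose fibers are free;
\item if $\alpha<\beta$ and $l_p(\alpha)=l_p(\beta)$, then some $N\in\cM_p$ contains $\alpha$ but not $\beta$.
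\end{enumerate}
The order is reverse inclusion in both coordinates.
\end{definition}

Taking unions shows that $\dP_c$ is countably closed. Any new ordinal can be put into $\dom(l_p)$ by giving it an unused value. So $\dP_c$ partitions $\omega_2^V$ into $\omega_1$ free sets.

\begin{proposition}\label{prop:omega2}
$\dP_c$ preserves $\omega_2$.
\end{proposition}

\begin{proof}
Let $\chi$ be a large regular cardinal. Given a condition and a name for a function from $\omega_1$ to $\omega_2^V$, use $\CH$ to put them, along with $\dP_c$ and $H(\Theta)$, into a countably closed $M^*\prec H(\chi)$ of size $\omega_1$. The model $M=M^*\cap H(\Theta)$ can be added to the chain of the given condition. So it suffices to show that every $p$ with $M\in\cM_p$ is $(M^*,\dP_c)$-generic, since $p$ then forces the function to be bounded by $M\cap\omega_2$.

Let $E\in M^*$ be dense. Extending $p$, we may assume $p\in E$. We must find $q\in E\cap M$ compatible with $p$. Put
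\[
a=\dom(l_p),\qquad p_0=(\cM_p\cap M,\ l_p\uhr M).
\]
Then $p_0$ is a condition, since a member of $\cM_p$ that omits a point of $M$ belongs to $M$. By countable closure, $p_0\in M$.

For $q\le p_0$, call the points of $\dom(l_q)\setminus\dom(l_{p_0})$ \emph{new}. Say that a club $C\subseteq P_{\omega_1}(\eta)$ \emph{separates} $q$ if $\dom(l_q)\subseteq\eta$ and for every new point $\beta$ of $q$ there is $z\in C$ with
\begin{equation}\label{eq:sep}
\beta\notin z\quad\text{and}\quad\{\alpha<\beta:l_q(\alpha)=l_q(\beta)\}\subseteq z.
\end{equation}

\begin{claim}
There is $\eta\in M\cap[\omega_1,\omega_2)$ such that every club in $P_{\omega_1}(\eta)$ separates some $q\le p_0$ in $E$.
\end{claim}

\begin{proof}
Otherwise, by elementarity of $M^*$, there is a club sequence $\vec C\in M$ such that no $C_\eta$ separates any $q\le p_0$ in $E$. Apply Lemma \ref{lem:chain} to $\vec C$, $a$ and the chain $\cM=\cM_p\setminus M$, whose least model is $M$. We get $\eta$ and $(z_N)_{N\in\cM}$. For a contradiction, we show that $C_\eta$ separates $p$.

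We have $a\subseteq\eta$. Let $\beta$ be a new point of $p$, so $\beta\notin M$, and let
\[
z=\bigcup\{z_N:N\in\cM,\ \beta\notin N\}.
\]
This is the union of a nonempty countable increasing sequence from $C_\eta$, so $z\in C_\eta$, and $\beta\notin z$. Suppose $\alpha<\beta$ and $l_p(\alpha)=l_p(\beta)$. Some $N\in\cM_p$ contains $\alpha$ but not $\beta$. Replacing $N$ by $M$ if $N\in M$, we may assume $N\in\cM$. Then $\alpha\in a\cap N\subseteq z_N\subseteq z$.
\end{proof}

Fix such an $\eta$. For $\alpha<\omega_2$ let
\[
F(\alpha)=\{\beta<\eta: c(\alpha,\gamma)=c(\beta,\gamma)\text{ for some }\gamma\in a\text{ above }\alpha\text{ and }\beta\}.
\]
These sets are countable, so
\[
C=\{z\in P_{\omega_1}(\eta):F(\alpha)\subseteq z\text{ for all }\alpha\in z\cup a\}
\]
is a club. It separates some $q\le p_0$ in $E$. As $\eta\subseteq M$, we have $l_q\in M$. Separation depends only on $l_q$, so by elementarity we may take $q\in M$.

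We check that $(\cM_p\cup\cM_q,\ l_p\cup l_q)$ is a condition. Since $q\in M$ extends $p_0$, the first coordinate is a chain and the second is a function. Clause (3) holds because a pair contained in neither $a$ nor $\dom(l_q)$ has its smaller point in $M$ and its larger point outside $M$.

For clause (2), suppose $\alpha<\beta<\gamma$ lie in one fiber and $c(\alpha,\gamma)=c(\beta,\gamma)$. They do not all lie in $\dom(l_q)$, so $\gamma\in a\setminus M$. They do not all lie in $a$, so one of two cases occurs.
\begin{itemize}
\item $\beta$ is a new point of $q$. Take $z\in C$ as in \eqref{eq:sep}. Then $\alpha\in z$, so $\beta\in F(\alpha)\subseteq z$, a contradiction.
\item $\beta\in a$ and $\alpha$ is a new point of $q$. Then $\alpha\in F(\beta)\subseteq z$ for every $z\in C$, whereas \eqref{eq:sep} gives a member of $C$ omitting $\alpha$.
\end{itemize}
Thus $p$ and $q$ are compatible.
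\end{proof}

\begin{corollary}\label{cor:stationary}
Assume $\CH$ and $(*)$, and let $c$ be $\omega$-bounded. Then $\dP_c$ is countably closed, preserves $\omega_2$, and adds a stationary $c$-rainbow set $S\subseteq E^{\omega_2}_\omega$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be as in Lemma \ref{lem:normal}. In the extension, one of the $\omega_1$ free sets partitioning $\omega_2$ has stationary intersection with $\Lambda\cap E^{\omega_2}_\omega$. Let $S$ be this intersection.
\end{proof}

\section{Clubs in Subcomplete Extensions}\label{sec:subcomplete}

We identify posets with their Boolean completions. For a stationary $S\subseteq E^{\omega_2}_\omega$, let $\dP(S)$ be the usual poset of continuous increasing functions from countable successor ordinals into $S$. It adds a continuous increasing function from $\omega_1$ into $S$.

\begin{fact}[Jensen, \cite{Jen}]\label{fact:jensen}\leavevmode
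\begin{enumerate}
\item Subcomplete forcings add no reals, and so preserve $\omega_1$. Countably closed forcings are subcomplete, as are two-step iterations of subcomplete forcings.
\item Under $\CH$, $\dP(S)$ is subcomplete for every stationary $S\subseteq E^{\omega_2}_\omega$.
\item Let $(\dB_i)_{i\le\kappa}$ be a revised countable support (RCS) iteration such that, for all $i<\kappa$, $\dB_i\neq\dB_{i+1}$, the quotient $\dB_{i+1}/\dB_i$ is forced to be subcomplete, and $\dB_{i+1}$ forces $|\dB_i|\le\omega_1$. Then $\dB_k/\dB_i$ is forced to be subcomplete whenever $i\le k\le\kappa$.
\end{enumerate}
\end{fact}

See \cite{SS} for the role of $\CH$ in (2), and \cite[Section 2]{FS} for an account of RCS iterations.

We also need part of the definition. If $\dR$ is subcomplete, then there is a $\theta$ with $\dR\in H(\theta)$ and the following property. Let $N=L_\tau^A\supseteq H(\theta)$ be a model of $\mathsf{ZFC}^-$ with $\tau>\theta$. Let $\sigma\colon\bar N\to N$ be elementary, where $\bar N$ is countable, transitive and full, and let $\sigma(\bar\theta,\bar\dR,\bar s)=(\theta,\dR,s)$. Then for every $\bar K\subseteq\bar\dR$ generic over $\bar N$, some condition forces that there is an elementary $\sigma'\colon\bar N\to N$ with
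\[
\sigma'(\bar\theta,\bar\dR,\bar s)=(\theta,\dR,s)\quad\text{and}\quad\sigma'[\bar K]\subseteq\dot G.
\]
All we use about fullness is that there are arbitrarily large such $N$ for which club many countable $X\prec N$ have a full transitive collapse; see \cite[Section 2]{FM}.

The next proof uses only the fragment of subcompleteness just stated, a version of which was isolated by Fuchs and Minden \cite{FM}. Its induction is of the kind familiar from $\alpha$-properness \cite{She}. However, the conditions we build need not be generic, or even semigeneric, for the models involved. They only have to control one name.

\begin{lemma}\label{lem:club}
Let $\dR$ be subcomplete, let $|Z|=\omega_1$, and let $\dot C$ be an $\dR$-name for a club in $P_{\omega_1}(Z)$. Then there is a club $D\subseteq P_{\omega_1}(Z)$ such that, for every countable $x\subseteq D$, some condition forces $x\subseteq\dot C$.
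\end{lemma}

\begin{proof}
We may assume that $Z=\omega_1$ and, intersecting with $\omega_1$, that $\dot C$ names a club of countable ordinals. Take $\theta$ and a sufficiently large $N$ as above. Choose a continuous increasing sequence $(X_i)_{i<\omega_1}$ of countable elementary submodels of $N$ with full collapses and with $\theta,\dR,\dot C\in X_0$. Writing $\delta_i=X_i\cap\omega_1$, arrange that $(\delta_k)_{k\le i}\in X_{i+1}$. We show that $D=\{\delta_i:i<\omega_1\}$ works.

\begin{claim}
Let $K\subseteq\dR\cap X_j$ be an $X_j$-generic filter and let $p\in K$. Let $y_K$ be the set of $\alpha<\delta_j$ that some member of $K$ forces into $\dot C$. Then some $q\le p$ forces $y_K\cup\{\delta_j\}\subseteq\dot C$.
\end{claim}

\begin{proof}
Apply subcompleteness to the inverse $\sigma$ of the collapse of $X_j$, with $\bar K=\sigma^{-1}[K]$ and $s=(p,\dot C)$. The resulting condition forces $p=\sigma'(\bar p)\in\dot G$, so it has an extension $q\le p$. The embedding $\sigma'$ fixes every ordinal below $\omega_1^{\bar N}=\delta_j$. So if $r=\sigma(\bar r)\in K$ forces $\alpha\in\dot C$, where $\alpha<\delta_j$, then so does $\sigma'(\bar r)$, which lies in the generic filter. Hence $q\Vdash y_K\subseteq\dot C$. By genericity of $K$, the set $y_K$ is cofinal in $\delta_j$, so $q\Vdash\delta_j\in\dot C$.
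\end{proof}

We prove the following by induction on $j<\omega_1$. The case $i=0$ gives the lemma.
\begin{quote}
For all $i\le j$ and $p\in\dR\cap X_i$, some $q\le p$ forces $\{\delta_k:i\le k\le j\}\subseteq\dot C$.
\end{quote}
Note that if such a $q$ exists, then by elementarity there is one in $X_{j+1}$.

By the claim, it is enough to find an $X_j$-generic $K\ni p$ with $\delta_k\in y_K$ whenever $i\le k<j$. If $j=i$, any $K\ni p$ will do. If $j>i$ is a successor, the induction hypothesis gives $p'\le p$ in $X_j$ forcing all these $\delta_k$ into $\dot C$, and any $K\ni p'$ will do.

Suppose $j>i$ is a limit. List the dense subsets of $\dR$ in $X_j$ as $(E_n)_{n<\omega}$. Choose $i=i_0<i_1<\cdots$ cofinal in $j$ so that $i_{n+1}$ is a successor and $E_n\in X_{i_{n+1}}$. Let $p_0=p$. Given $p_n\in X_{i_n}$, the induction hypothesis gives an extension in $X_{i_{n+1}}$ forcing $\{\delta_k:i_n\le k<i_{n+1}\}\subseteq\dot C$. Extend it further to $p_{n+1}\in E_n\cap X_{i_{n+1}}$. The $p_n$ generate the required $K$.
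\end{proof}

\section{The Main Theorems}\label{sec:main}

Under $\CH$ and $(*)$, let $\dQ_c=\dP_c*\dP(\dot S)$, where $\dot S$ names the set given by Corollary \ref{cor:stationary}. This poset adds a closed $c$-rainbow set of order type $\omega_1$, and it is subcomplete by Fact \ref{fact:jensen}.

Both theorems use an RCS iteration $(\dB_i)_{i\le\kappa}$ with $\dB_0$ trivial and
\[
\dB_{i+1}=\dB_i*\dot\dQ_i*\Coll(\omega_1,\lambda_i),\qquad\lambda_i=(|\dB_i|+2^\omega)^V,
\]
where $\dot\dQ_i$ is forced to be subcomplete. By Fact \ref{fact:jensen}, all quotients are subcomplete. Suppose $\mu\le\kappa$ is inaccessible and $|\dB_i|<\mu$ for all $i<\mu$. Direct limits are taken at $\mu$ and at all stages of cofinality $\omega_1$. So, as usual, $\dB_\mu$ is $\mu$-cc, has size $\mu$, and forces $\CH$ and $\mu=\omega_2$. We regard $\dB_\mu=\bigcup_{i<\mu}\dB_i$ as a subset of $V_\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
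Let $\kappa$ be supercompact with Laver function $\ell$. Let $\dot\dQ_i=\ell(i)$ if this is a $\dB_i$-name for a subcomplete forcing, and let $\dot\dQ_i$ be trivial otherwise. This is the standard iteration for the subcomplete forcing axiom. Let $G\subseteq\dB_\kappa$ be generic.

Suppose $j\colon V\to W$ is a supercompactness embedding with critical point $\kappa$. Then $W[G]$ is closed under $\kappa$-sequences in $V[G]$. Also, $j$ lifts to $j\colon V[G]\to W[H]$ for every generic $H\subseteq j(\dB_\kappa)$ extending $G$.

\begin{claim}
$(*)$ holds in $V[G]$.
\end{claim}

\begin{proof}
Let $\vec C\in V[G]$ be a club sequence, and let $g\subseteq\Coll(\omega_1,\kappa)$ be generic over $V[G]$. Choose $j$ so that $j(\ell)(\kappa)$ names the trivial forcing. Stage $\kappa$ of the iteration in $W$ is then just $\Coll(\omega_1,\kappa)$. So in $W[G][g]$ we have $|\kappa|=\omega_1$, and $\dR=j(\dB_\kappa)/(G*g)$ is subcomplete. There, apply Lemma \ref{lem:club} to an $\dR$-name for $j(\vec C)_\kappa$, obtaining $D$.

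We check that $D$ trivializes $\vec C$ in $V[G][g]$. It is cofinal, because $V[G][g]$ and $W[G][g]$ have the same $P_{\omega_1}(\kappa)$. Let $x\subseteq D$ be countable in $V[G][g]$. By countable closure, $x$ is a countable set of $V[G]$, and hence of $W[G]$. So there is a generic $H$ extending $G*g$ for which $j(x)=x\subseteq j(\vec C)_\kappa$. By elementarity, $x\subseteq C_\eta$ for some $\eta<\kappa$.
\end{proof}

Now let $\dot c$ be a $\dB_\kappa$-name for an $\omega$-bounded coloring, and let $c=\dot c^G$. Choose $j$ so that $j(\ell)(\kappa)$ names $\dQ_{\dot c}$. Take $W$ closed under long enough sequences that it, too, sees this as a countably closed poset followed by a poset $\dP(S)$, and hence as subcomplete. Then $W[H]$ contains a closed $c$-rainbow subset of $\kappa$ of order type $\omega_1$. Since $j(c)\uhr[\kappa]^2=c$, this set is $j(c)$-rainbow. By elementarity, $c$ has a closed rainbow set of order type $\omega_1$ in $V[G]$.
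\end{proof}

For the second theorem, we replace the embeddings by $\Pi^1_1$-reflection and the Laver function by a diamond sequence.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\kappa$ be regular, and suppose the set $T$ of weakly compact cardinals below $\kappa$ is stationary. This hypothesis passes to $L$, so we may assume $\diamondsuit(T)$. Fix $(t_\nu)_{\nu\in T}$ such that every $t\subseteq V_\kappa$ satisfies $t\cap V_\nu=t_\nu$ for stationarily many $\nu\in T$.

Let $\dot\dQ_\nu$ be trivial unless $\nu\in T$, $\dB_\nu$ forces $(*)$, and $t_\nu$ is a $\dB_\nu$-name for an $\omega$-bounded $c\colon[\nu]^2\to\nu$. In that case let $\dot\dQ_\nu$ name $\dQ_c$. Each iterand is smaller than the next inaccessible, so the remarks at the start of this section apply to every inaccessible $\mu\le\kappa$.

\begin{claim}
$\dB_\nu$ forces $(*)$ for every $\nu\in T$.
\end{claim}

\begin{proof}
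Otherwise there are $\dB_\nu$-names $(\dot C_\eta)_{\omega_1\le\eta<\nu}$ for a club sequence and a condition $r\in\dB_\nu*\Coll(\omega_1,\nu)$ forcing that no set trivializes it. By the $\nu$-cc, the members of $H(\omega_2)$ in $V^{\dB_\nu}$ have names in $V_\nu$. These members include each $C_\eta$, each collapsing condition, and each countable subset of $P_{\omega_1}(\nu)$. A trivializing set would thus have a name contained in $V_\nu$. So our assumption is a $\Pi^1_1$ statement $\varphi$ about
\[
\mathfrak A=(V_\nu,\in,(\dB_i)_{i<\nu},(\dot C_\eta)_{\omega_1\le\eta<\nu},r).
\]
By weak compactness there is an inaccessible $\mu<\nu$ such that $\mathfrak A\uhr V_\mu$ is an elementary substructure of $\mathfrak A$ satisfying $\varphi$. Take the least one. It is not weakly compact, as otherwise we could reflect again. Hence $\dB_{\mu+1}=\dB_\mu*\Coll(\omega_1,\mu)$, and in this poset $r$ forces that no set trivializes $(\dot C_\eta)_{\omega_1\le\eta<\mu}$.

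Let $G_{\mu+1}\ni r$ be generic. In $V[G_{\mu+1}]$, apply Lemma \ref{lem:club} to $\dB_\nu/G_{\mu+1}$, $Z=\mu$ and $\dot C_\mu$, obtaining $D$. A countable $x\subseteq D$ has a $\dB_\mu$-name $\dot x\in V_\mu$. By the $\nu$-cc, the possible values of ``the least $\eta$ with $\dot x\subseteq\dot C_\eta$'' are bounded in $\nu$, so by elementarity they all lie below $\mu$. Since $x\subseteq C_\mu$ in some extension by $\dB_\nu/G_{\mu+1}$, it follows that $x\subseteq C_\eta$ for some $\eta<\mu$. So $D$ trivializes $(C_\eta)_{\omega_1\le\eta<\mu}$, a contradiction.
\end{proof}

Let $\dot c\subseteq V_\kappa$ be a nice $\dB_\kappa$-name for an $\omega$-bounded coloring. By the $\kappa$-cc, for all $\nu\in T$ in some club, $\dot c\cap V_\nu$ is a $\dB_\nu$-name for $\dot c\uhr[\nu]^2$, and this restriction maps into $\nu$. It is $\omega$-bounded already in $V^{\dB_\nu}$, because the rest of the iteration preserves $\omega_1$. Choose such a $\nu$ with $t_\nu=\dot c\cap V_\nu$. By the claim, stage $\nu$ adds a closed rainbow set of order type $\omega_1$, and it remains one in $V^{\dB_\kappa}$.
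\end{proof}

\section{Open Questions}\label{sec:questions}

By \cite[Remark 3.2]{GZ}, the relation implies that $\omega_2$ is Mahlo in $L$. Theorem \ref{thm:main2} narrows the gap in the question of \cite{JZ} about consistency strength, but does not close it.

\begin{question}
Is $\rel$ consistent relative to a Mahlo cardinal?
\end{question}

We obtained $(*)$ in the standard model of the subcomplete forcing axiom, but the proof used the quotients of the iteration.

\begin{question}
Does the subcomplete forcing axiom, together with $\CH$, imply $\rel$?
\end{question}

\begin{thebibliography}{ACS07}

\bibitem[ACS07]{ACS} U. Abraham, J. Cummings and C. Smyth, \emph{Some results in polychromatic Ramsey theory}, J. Symbolic Logic 72 (2007), 865--896.

\bibitem[FM18]{FM} G. Fuchs and K. Minden, \emph{Subcomplete forcing, trees, and generic absoluteness}, J. Symbolic Logic 83 (2018); arXiv:1708.08170.

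\bibitem[FS20]{FS} G. Fuchs and C. B. Switzer, \emph{Iteration theorems for subversions of forcing classes}, arXiv:2006.13376.

\bibitem[GZ21]{GZ} S. Garti and J. Zhang, \emph{Stationary and closed rainbow subsets}, Ann. Pure Appl. Logic 172 (2021), 102887.

\bibitem[JZ26]{JZ} H. Jakob and J. Zhang, \emph{A topological rainbow Ramsey theorem}, arXiv:2605.03828.

\bibitem[Jen14]{Jen} R. B. Jensen, \emph{Subcomplete forcing and $\mathcal L$-forcing}, in: E-recursion, Forcing and $C^*$-algebras, World Scientific, 2014, 83--182.

\bibitem[SS23]{SS} H. Sakai and C. B. Switzer, \emph{Separating subversion forcing axioms}, arXiv:2308.16276.

\bibitem[She98]{She} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem[Tod83]{Tod83} S. Todorcevic, \emph{Forcing positive partition relations}, Trans. Amer. Math. Soc. 280 (1983), 703--720.

\bibitem[Tod07]{Tod07} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Birkh\"auser, 2007.

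\end{thebibliography}

\end{document}
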